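\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Homog}{Homog}
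\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\nat}{nat}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator*{\tfib}{tfib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Calculus without the finitary hypothesis]{Calculus of functors without the finitary hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biedermann, Chorny and R\"ondigs proved that the $n$-th derivative identifies the homotopy theory of finitary $n$-homogeneous functors from pointed spaces to spectra with that of spectra with $\Sigma_n$-action. We remove the finitary hypothesis. Every small $n$-homogeneous functor comes from a module over a wreath product $\Lambda\wr\Sigma_n$, where $\Lambda$ is the ring spectrum of Spanier--Whitehead endomorphisms of a space. Together these functors form the opposite of the pro-category of the $n$-th symmetric power of the Spanier--Whitehead category. This extends Chorny's classification of small linear functors to all degrees and to unstable sources. We then classify arbitrary spectrum-valued polynomial functors by multilinear functors and Tate lifts. Finally, we show that the ordinary derivative classifies the homogeneous functors preserving sequential colimits if and only if there is no measurable cardinal.
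\end{abstract}

\maketitle

\section{Introduction}

Goodwillie's calculus resolves a homotopy functor into homogeneous layers. On a finite pointed space $X$, a spectrum-valued $n$-homogeneous functor is given by the formula
\begin{equation}\label{eq:goodwillie}
F(X)\simeq (X^{\wedge n}\wedge\partial_nF)_{h\Sigma_n},
\end{equation}
where $\partial_nF$ is a spectrum with $\Sigma_n$-action \cite{Goo}. Biedermann, Chorny and R\"ondigs \cite{BCR} constructed a model category for all small $n$-homogeneous functors, and proved that $\partial_n$ becomes a Quillen equivalence on its finitary part \cite[Theorem 9.7]{BCR}. They also observed that $\partial_n$ is not an equivalence in general, because of non-smashing localizations \cite[Remark 8.5]{BCR}.

Two extensions have been found since. Goodwillie's reduction of homogeneous functors to symmetric multilinear ones has been established for general sources and targets \cite{BR,HA}; this leaves the multilinear functors to be described. Chorny \cite{Ch1,Ch2} classified the small \emph{linear} functors on a \emph{stable} model category by pro-objects, and proposed this as a step towards a classification of small $n$-homogeneous functors. In this paper we give that classification, in every degree and for stable as well as unstable sources, and we continue it to polynomial functors.

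After preliminaries in Section~\ref{sec:prelim}, we prove in Section~\ref{sec:homog} that every small $n$-homogeneous functor has the form
\begin{equation}\label{eq:main}
F(X)\simeq\bigl(\{A,X\}^{\wedge n}\wedge_{\{A,A\}^{\wedge n}}\cro_nF(A,\dots,A)\bigr)_{h\Sigma_n}
\end{equation}
for one sufficiently large $A$ and all $X$. Here $\{A,X\}$ is the mapping spectrum in the Spanier--Whitehead category $\cW$ of all pointed spaces. For $A=S^0$ this is (\ref{eq:goodwillie}). Theorem~\ref{thm:main} turns the formula into an equivalence between the homotopy theory of the whole $n$-homogeneous model category of \cite{BCR} and $\Pro(\Sym^n\cW)^\op$. It holds for any pointed presentable source, and for values in spectra or in pointed spaces. The proof applies Morita theory in the sense of Schwede and Shipley \cite{SS} to cross effects; Chorny and White \cite{CW} have used Morita theory for finitary polynomial functors.

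Chorny's theorem suggests a simpler answer, namely pro-spectra with $\Sigma_n$-action. In Section~\ref{sec:nogo} we show that no equivalence of this kind exists, for functors on spaces in any degree, or for functors on spectra in any degree $n\geq2$.

Section~\ref{sec:poly} treats $n$-excisive functors with a stable target, under no finiteness or smallness assumption. Theorem~\ref{thm:tate} classifies them inductively by multilinear functors and lifts to Tate constructions. For functors on pointed spaces we compute the gluing terms from the partition lattice. This extends Arone's formula \cite{Ar} for the layers of $\Sigma^\infty\Map(A,-)$ to infinite complexes $A$. It also gives a classification in closed form, Theorem~\ref{thm:closed}, which holds exactly when the Tate constructions of the target vanish. For a stable source, Theorem~\ref{thm:tate} reduces to the square of McCarthy and Kuhn \cite{McC,Kuhn}. For functors on spaces its predecessors are the classifications of Dwyer--Rezk and Arone--Ching \cite{AC15,AC16}; see also \cite{CW,Mal}. These concern finitary functors, as do the chain rules of \cite{AC11,BB}. The form of our gluing data is modelled on Heuts' description of Goodwillie towers of $\infty$-categories by Tate diagonals \cite{Heu}.

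In Section~\ref{sec:seq} we ask how far the hypothesis can be weakened if the ordinary derivative is to suffice. We prove that (\ref{eq:goodwillie}) holds at $X$ for all $n$-homogeneous $F$ preserving sequential colimits if and only if $H_*(X;\ZZ)$ is smaller than every measurable cardinal. Thus ``finitary'' can be replaced by ``preserves sequential colimits'' in the classification of \cite{BCR} precisely when there is no measurable cardinal. The set-theoretic ingredient is the argument of the \L o\'s--Eda theorem \cite[III.3]{EM}. Results of the same flavor for set-valued functors are due to Trnkov\'a, Blass \cite{Bla} and B\"orger \cite{Bor}.

Our equivalences are equivalences of $\infty$-categories. Proposition~\ref{prop:model} connects them with the model structures of \cite{BCR}, but we do not realize them by single Quillen pairs. We write $\cS_*$ and $\Sp$ for the $\infty$-categories of pointed spaces and of spectra. Throughout, $n\geq1$, the $\infty$-category $\cC$ is pointed and presentable, and $\cD$ is stable and presentable. The spectrum of natural transformations is denoted by $\nat(F,G)$; if $F$ is not small, it is formed in a larger universe. Sets and cardinals belong to the original universe.

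\section{Preliminaries on calculus and smallness}\label{sec:prelim}

\begin{definition}
A functor between presentable $\infty$-categories is \emph{small} if it preserves $\kappa$-filtered colimits for some regular cardinal $\kappa$, and \emph{finitary} if it preserves all filtered colimits. We write
\[
\Exc_n(\cC,\cD)\supset\Homog_n(\cC,\cD)
\]
for the $\infty$-categories of reduced $n$-excisive and of $n$-homogeneous functors, and $\cH_n(\cC)\subset\Homog_n(\cC,\Sp)$ for the full subcategory of small ones.
\end{definition}

Small functors are closed under small limits and colimits. A functor $\cC\to\cD$ is \emph{linear} if it preserves finite colimits. Let $\Lin_n$ consist of the functors $\cC^n\to\cD$ which are linear in each variable, and let $\Lin_n^\Sigma=(\Lin_n)^{h\Sigma_n}$ be the $\infty$-category of symmetric multilinear functors. Let $\Delta\colon\cC\to\cC^n$ be the diagonal. For $N\in\Lin_n^\Sigma$ we write
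\[
N_h\longrightarrow N^h\longrightarrow N^t
\]
for the norm cofiber sequence formed by the homotopy orbits, the homotopy fixed points and the Tate construction of the $\Sigma_n$-action on $N\Delta$.

The inclusion $\Lin_n\subset\Fun(\cC^n,\cD)$ has a left adjoint $\ell$. It is computed by applying $K\mapsto P_1(K/K(*))$ in one variable after another, in any order. In particular, $\ell$ annihilates a functor which in some variable is constant or homogeneous of degree at least two.

We use the following results of Goodwillie \cite{Goo}, in the generality of \cite[\S\S6.1.1--6.1.4]{HA}. None of them requires finitary functors.

\begin{theorem}[Goodwillie]\label{thm:G}
Consider reduced functors on $\cC$.
\begin{enumerate}
\item For values in $\cD$ or $\cS_*$, the inclusion of the $n$-excisive functors has a left exact left adjoint $P_n$. The functor $P_nF$ is a sequential colimit of finite limits of functors $F(K\wedge-)$, with $K$ a finite pointed space. The construction commutes with precomposition by functors preserving finite colimits.
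\item The cross effect $\cro_n\colon\Homog_n(\cC,\cD)\to\Lin^\Sigma_n$ is an equivalence with inverse $N\mapsto N_h$. For $M\in\Lin_n$, the functor $M\Delta$ is $n$-homogeneous and corresponds to the symmetric functor induced from $M$.
\item For values in $\cD$, there is a natural equivalence of symmetric functors
\[
\cro_nD_nF\simeq\ell\bigl(F(X_1\vee\dots\vee X_n)\bigr).
\]
\item Composition with $\Omega^\infty$ is an equivalence from spectrum-valued to $\cS_*$-valued $n$-homogeneous functors. If $F$ has values in $\cS_*$ and $D_nF\simeq\Omega^\infty\mathbf D_nF$, there is a fiber sequence $P_nF\to P_{n-1}F\to\Omega^\infty\Sigma\mathbf D_nF$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item For $N\in\Lin_n^\Sigma$, the functor $N^t$ is $(n-1)$-excisive.
\item A functor $F\in\Homog_n(\cC,\Sp)$ preserves colimits of a given filtered shape if and only if $\Omega^\infty F$ does.
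\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is proved as in \cite{Kuhn}. The functor $N^t$ is $n$-excisive. Since $\cro_n$ commutes with limits and colimits and the action on $\cro_n(N\Delta)$ is induced, we have $\cro_nN^t=0$. Hence $D_nN^t=0$.

In (ii), suppose that $\Omega^\infty F$ preserves the colimits in question. The equivalences
\[
\Omega^\infty\Sigma^j\cro_nF(X_1,\dots,X_n)\simeq\cro_n(\Omega^\infty F)(\Sigma^jX_1,X_2,\dots,X_n),\qquad j\geq0,
\]
show that $\cro_nF$ preserves them in each variable. Then so does $F\simeq(\cro_nF)_h$. The converse holds because $\Omega^\infty$ is finitary.
\end{proof}

\begin{proposition}\label{prop:model}
The $n$-homogeneous model structure of \cite[Theorem 7.7]{BCR} has underlying $\infty$-category $\cH_n(\cS_*)$. The stable $n$-excisive model structure of \cite{BCR} likewise presents the small functors in $\Exc_n(\cS_*,\Sp)$.
\end{proposition}

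\begin{proof}
Let $\mathbf P$ be the coherent nerve of the fibrant and cofibrant objects of the stable projective model structure, and let $\mathbf P'\subset\mathbf P$ be spanned by the homotopy functors. The fibrant and cofibrant objects of the two structures in the statement are the $n$-homogeneous, respectively $n$-excisive, objects of $\mathbf P'$. So it suffices to identify $\mathbf P'$ with the small reduced functors $\cS_*\to\Sp$.

Restriction to Kan complexes defines $u\colon\mathbf P\to\Fun(\cS_*,\Sp)$. It takes homotopy colimits to colimits, because both are formed objectwise. Let $C_{k,A}$ be the spectrum-valued functor freely generated in level $k$ by the simplicial functor which $A$ represents. Then $uC_{k,A}\simeq\Sigma^{-k}\Sigma^\infty\Map(A,-)$. Every cofibrant $F$ is a retract of a cell complex built from the $C_{k,A}$, so $uF$ is small and reduced. For $G\in\mathbf P'$, the map $\Map(F,G)\to\Map(uF,uG)$ is an equivalence when $F=C_{k,A}$: by the Yoneda lemma it compares the $k$-th spaces of $G$ at $A$ and at a fibrant replacement of $A$. By induction over cells it is an equivalence for all $F$. Hence $u$ is fully faithful on $\mathbf P'$.

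The image of $\mathbf P'$ is closed under coproducts and pushouts, hence under colimits. It contains $uC_{k,A}$, since precomposition with a small fibrant replacement makes $C_{k,A}$ a small homotopy functor \cite[Lemma 2.5 and \S3]{BCR}. Finally, a reduced functor preserving $\kappa$-filtered colimits is built by colimits from the $uC_{k,A}$ with $A$ $\kappa$-compact.
\end{proof}

\section{Modules over wreath products and $n$-homogeneous functors}\label{sec:homog}

The Spanier--Whitehead category of $\cC$ is
\[
\cW=\colim\bigl(\cC\xrightarrow{\ \Sigma\ }\cC\xrightarrow{\ \Sigma\ }\cdots\bigr),
\]
where the colimit is formed among large $\infty$-categories, not among presentable ones. It is stable, and $\cC\to\cW$ is universal among functors to stable $\infty$-categories which preserve finite colimits \cite[\S C.1.1]{SAG}. If $\cC$ is stable, then $\cW=\cC$.

\begin{definition}
For $A,X\in\cC$, let $\{A,X\}$ be the mapping spectrum in $\cW$, so that
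\[
\pi_j\{A,X\}=\colim_k\,[\Sigma^{k+j}A,\Sigma^kX].
\]
It is a right module over the ring spectrum $\Lambda_A=\{A,A\}$. We put $H_A(X)=\{A,X\}^{\wedge n}$, and we write
\[
\Mod(\Lambda_A\wr\Sigma_n)=\Mod(\Lambda_A^{\wedge n})^{h\Sigma_n}
\]
for the left $\Lambda_A^{\wedge n}$-modules with a semilinear $\Sigma_n$-action. Finally, $\Sym^n\cW=(\cW^{\otimes n})_{h\Sigma_n}$ is the symmetric power in the $\infty$-category of large idempotent complete stable $\infty$-categories and exact functors.
\end{definition}

\begin{lemma}\label{lem:yoneda}
Let $h_{A_1,\dots,A_n}(X_1,\dots,X_n)=\bigwedge_i\{A_i,X_i\}$. For every multilinear $M\colon\cC^n\to\Sp$, evaluation at the identity maps is an equivalence
\[
\nat(h_{A_1,\dots,A_n},M)\simeq M(A_1,\dots,A_n).
\]
In particular $h_{A_1,\dots,A_n}$ is a compact object of $\Lin_n$. If the $A_i$ are $\kappa$-compact, it preserves $\kappa$-filtered colimits in each variable.
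\end{lemma}

\begin{proof}
For $n=1$, linear functors on $\cC$ are exact functors on $\cW$, and the equivalence is the stable Yoneda lemma. The general case follows by induction from
\[
\nat(h_{A_1,\dots,A_n},M)\simeq\nat\bigl(\{A_1,-\},\ X\mapsto\nat(h_{A_2,\dots,A_n},M(X,-))\bigr).
\]
Compactness follows because colimits in $\Lin_n$ are objectwise. The last claim follows from the formula for $\pi_j\{A,X\}$.
\end{proof}

\begin{theorem}\label{thm:main}
For each $A\in\cC$ there is an adjunction
\begin{gather*}
\lambda_A\colon\Mod(\Lambda_A\wr\Sigma_n)\rightleftarrows\Homog_n(\cC,\Sp):\!\rho_A,\\
(\lambda_AE)(X)=\bigl(\{A,X\}^{\wedge n}\wedge_{\Lambda_A^{\wedge n}}E\bigr)_{h\Sigma_n},\qquad
\rho_AF=\cro_nF(A,\dots,A),
\end{gather*}
with the following properties.
\begin{enumerate}
\item The functor $\lambda_A$ is fully faithful. Its image is the localizing subcategory generated by $H_A$, and lies in $\cH_n(\cC)$.
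\item Suppose that $\cC$ is $\kappa$-compactly generated and that every $\kappa$-compact object is a retract of $A$. If $F$ preserves $\kappa$-filtered colimits, then the counit $\lambda_A\rho_AF\to F$ is an equivalence. Thus $\cH_n(\cC)$ is the directed union of the categories $\Mod(\Lambda_A\wr\Sigma_n)$.
\item The compact objects of $\cH_n(\cC)$ form the thick subcategory generated by the $H_A$, and there is an equivalence
\[
\Pro(\Sym^n\cW)^\op\simeq\cH_n(\cC),\qquad A^{\otimes n}\longmapsto H_A.
\]
\end{enumerate}
Composition with $\Omega^\infty$ gives the same classification for small $n$-homogeneous functors $\cC\to\cS_*$.
\end{theorem}

\begin{proof}
The functor $\Mod(\Lambda_A)^n\to\Lin_n$ which takes $(E_i)$ to $\bigwedge_i(\{A,X_i\}\wedge_{\Lambda_A}E_i)$ is $\Sigma_n$-equivariant and preserves colimits in each variable. It therefore induces an equivariant functor
\[
\Mod(\Lambda_A^{\wedge n})\simeq\Mod(\Lambda_A)^{\otimes n}\longrightarrow\Lin_n,\qquad E\longmapsto h_{A,\dots,A}\wedge_{\Lambda_A^{\wedge n}}E,
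\]
where the tensor power is that of presentable $\infty$-categories. By Lemma~\ref{lem:yoneda} its right adjoint is evaluation at $(A,\dots,A)$. The unit is an equivalence, since $h_{A,\dots,A}(A,\dots,A)=\Lambda_A^{\wedge n}$. So the functor is fully faithful, and its image is the localizing subcategory generated by $h_{A,\dots,A}$.

Passing to homotopy fixed points and using Theorem~\ref{thm:G}(ii), we obtain $\lambda_A\dashv\rho_A$ with $\lambda_A$ fully faithful. The free module $\Sigma_{n+}\wedge\Lambda_A^{\wedge n}$ generates the source, and is sent to the small functor $H_A$. This proves (i).

For (ii), let $\mathcal L\subset\Lin_n$ consist of the functors preserving $\kappa$-filtered colimits in each variable. It is stable, locally small and closed under colimits, and it contains $\cro_nF$. It also contains the compact objects $h_{B_1,\dots,B_n}$ with all $B_i$ $\kappa$-compact, which form a set up to equivalence. An object of $\mathcal L$ right orthogonal to these vanishes on all tuples of $\kappa$-compact objects, and is therefore zero. Hence they generate $\mathcal L$ as a localizing subcategory. Each of them is a retract of $h_{A,\dots,A}$. So the counit of the nonequivariant adjunction is an equivalence at $\cro_nF$, and this is the map underlying the cross effect of $\lambda_A\rho_AF\to F$.

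Given a small $F$, one can choose $\kappa$ as in (ii) and let $A$ be the coproduct of representatives of all $\kappa$-compact objects. The union is directed because $H_A$ is a retract of $H_{A\vee B}$.

For (iii), let $\cK_A$ be the thick subcategory generated by $H_A$, and let $\cK=\bigcup_A\cK_A$. Its objects are compact, since $\nat(H_A,F)\simeq\cro_nF(A,\dots,A)$. Hence $\Ind(\cK)\to\cH_n(\cC)$ is fully faithful. By (i) the image of $\lambda_A$ is $\Ind(\cK_A)$, so by (ii) this functor is an equivalence, and $\cK$ contains all compact objects.

By the universal properties of $\cW$, of the tensor product and of homotopy orbits, exact functors on $\Sym^n\cW$ are the same as symmetric multilinear functors on $\cC$. Here we allow large spectra as values, which does not affect Lemma~\ref{lem:yoneda}. Evaluation at $A^{\otimes n}$ corresponds to evaluation at $(A,\dots,A)$. Thus the functor corepresented by $A^{\otimes n}$ corresponds to $H_A$. The objects $A^{\otimes n}$ generate $\Sym^n\cW$ as a thick subcategory, because $A_1\otimes\dots\otimes A_n$ is a retract of $(\bigvee_iA_i)^{\otimes n}$. The Yoneda embedding therefore identifies $(\Sym^n\cW)^\op$ with $\cK$, which proves (iii). The last assertion follows from Theorem~\ref{thm:G}(iv) and Lemma~\ref{lem:basic}(ii).
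\end{proof}

\begin{remark}
For $\cC=\cS_*$ and $A=S^0$, the ring $\Lambda_A$ is the sphere spectrum $\mathbb S$, and $\lambda_A\dashv\rho_A$ is the adjunction derived from the Quillen pair of \cite[Proposition 8.4]{BCR}. For $n=1$ and stable $\cC$, part (iii) is the equivalence of homotopy theories in \cite{Ch1}. In general the mapping spectrum from $A^{\otimes n}$ to $B^{\otimes n}$ is $\nat(H_B,H_A)\simeq\Sigma_{n+}\wedge\{A,B\}^{\wedge n}$.
\end{remark}

For a large class of functors, matrix rings over $\mathbb S$ are enough.

\begin{corollary}\label{cor:real}
A functor $F\in\cH_n(\cS_*)$ preserves geometric realizations if and only if it lies in the image of $\lambda_{I_+}$ for some set $I$. Moreover $\{I_+,X\}\simeq\prod_I\Sigma^\infty X$, and $\Lambda_{I_+}$ is the endomorphism ring spectrum of $\bigvee_I\mathbb S$.
\end{corollary}

\begin{proof}
By the Freudenthal theorem the colimit $\colim_k\prod_I\pi_{k+j}\Sigma^kX$ is attained at a finite stage. This gives the second assertion. The group $\pi_j$ of the realization of a simplicial connective spectrum depends only on its $(j+1)$-skeleton, which is a finite colimit. So products commute with such realizations. As $\Delta^\op$ is sifted, $H_{I_+}$ preserves realizations, and so does every functor in the image of $\lambda_{I_+}$.

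Conversely, let $F$ preserve realizations and $\kappa$-filtered colimits, and let $|I|=\kappa$. Since $\lambda_{I_+}$ is fully faithful, the counit $\lambda_{I_+}\rho_{I_+}F\to F$ is an equivalence at $I_+$, hence at its retracts. Both sides preserve $\kappa^+$-filtered colimits, so it is an equivalence at all pointed sets. Both preserve realizations, so it is an equivalence at all pointed spaces.
\end{proof}

\section{Comparison with pro-spectra}\label{sec:nogo}

We show that neither the union over $A$ nor the symmetric power can be dropped from Theorem~\ref{thm:main}. Part (ii) below excludes both pro-objects in spectra with $\Sigma_n$-action and $\Sigma_n$-objects in pro-spectra.

\begin{lemma}\label{lem:rank}
For $n\geq2$, the functor $M(X_1,\dots,X_n)=\prod_\NN X_1\wedge\dots\wedge X_n$ is not compact among the multilinear functors $\Sp^n\to\Sp$.
\end{lemma}

\begin{proof}
Let $C_1,\dots,C_n$ be rational chain complexes. For a homogeneous element $t\in C_1\otimes\dots\otimes C_n$, let $\rk t$ be the least number of elementary tensors of homogeneous elements with sum $t$. Put $T(C_1,\dots,C_n)=\prod_\NN C_1\otimes\dots\otimes C_n$. For $g\colon\NN\to\NN_{>0}$, let $T_g\subset T$ consist in each degree of the sequences $(t_i)$ for which $\rk(t_i)/g(i)$ is bounded. Rank is subadditive, $\rk(dt)\leq n\rk t$, and a graded linear map in one variable does not increase rank. Hence $T_g$ is a subcomplex and is a dg functor in each variable. It therefore preserves mapping cones and homotopy equivalences, and over $\QQ$ the latter are the quasi-isomorphisms. By rationalizing the variables, we may regard $T_g$ and $T$ as multilinear functors $\Sp^n\to\Sp$. Then $T$ is the filtered colimit of the $T_g$.

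If $M$ were compact, the Hurewicz map $M\to T$ would factor through some $T_g$. Evaluate at $X_1=\dots=X_n=\bigvee_\NN\mathbb S$, with basis $(e_r)$ of $\pi_0$. The group $\pi_0M$ contains the sequence
\[
t_i=\sum_{r<i\,g(i)}e_r^{\otimes n}.
\]
Since $n\geq2$, we may view $t_i$ as a matrix by separating the first tensor factor from the others. This shows $\rk t_i=i\,g(i)$. So the sequence is not in $T_g$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:nogo}
\begin{enumerate}
\item The $\infty$-category $\cH_n(\cS_*)$ is not generated under colimits by a set of objects.
\item Let $\cC=\cS_*$ and $n\geq1$, or $\cC=\Sp$ and $n\geq2$. Then $\cH_n(\cC)$ is not equivalent to $\Fun(B\Gamma,\Pro(\cE)^\op)$ for any finite group $\Gamma$ and any locally small stable $\infty$-category $\cE$ with countable coproducts.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Otherwise all objects would preserve $\kappa$-filtered colimits for a single regular $\kappa$. Let $|I|=\kappa$. For $J\subset I$, Corollary~\ref{cor:real} gives $\pi_0H_{I_+}(J_+)=\Hom(\ZZ[I],\ZZ[J])^{\otimes n}$. The element $\mathrm{id}^{\otimes n}\in\pi_0H_{I_+}(I_+)$ does not come from any proper subset $J$, as one sees by composing the $n$ factors. Thus $H_{I_+}$ does not preserve $\kappa$-filtered colimits.

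(ii) Suppose that there is an equivalence. For $E\in\cE$, let $yE\in\cH_n(\cC)$ correspond to the free $\Gamma$-object on the constant pro-object $E$. These objects are compact, and every object is built by colimits from a set of them. Hence they generate the compact objects as a thick subcategory. Since $\Gamma$ is finite, free $\Gamma$-objects are cofree, so $y$ takes countable coproducts to products. We draw two consequences.

First, the countable power $\prod_\NN K$ of a compact object $K$ is compact. Indeed, the compact objects with this property form a thick subcategory containing all $yE$. Second, for every $F\neq0$ there is a compact $K$ with $\pi_j\nat(K,F)\neq0$ for all $j\in\ZZ$. To see this, choose $E$ with $\nat(yE,F)\neq0$ and put $K=y(\bigoplus_{j\in\ZZ}\Sigma^jE)$, which has every shift of $yE$ as a retract.

For $\cC=\cS_*$ the second consequence is false. The spectrum $\nat(H_A,H_{S^0})\simeq\Sigma_{n+}\wedge\Sigma^\infty A^{\wedge n}$ is connective. So $\nat(K,H_{S^0})$ is bounded below for all compact $K$, by Theorem~\ref{thm:main}(iii).

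For $\cC=\Sp$ and $n\geq2$ the first consequence is false. We have $\cro_nH_A\simeq\bigoplus_{\Sigma_n}h_{A,\dots,A}$, so $\cro_n$ takes compact objects to compact objects of $\Lin_n$. It takes products in $\cH_n(\cC)$ to objectwise products, by Theorem~\ref{thm:G}(ii). The functor of Lemma~\ref{lem:rank} is a retract of the cross effect of the countable power of $H_{\mathbb S}$, and would be compact.
\end{proof}

\begin{remark}
A small linear functor on spaces need not even factor through $\Sigma^\infty$. For $m=2^j-1\geq15$, the Whitehead square $[\iota_m,\iota_m]$ is essential \cite{Ada} and stably trivial. It is a $k$-fold suspension if $S^m$ has $k$ independent vector fields \cite{Jam}, and the number of such fields tends to infinity with $j$. So for every $k$ there is a stably trivial map of spheres $f_k$ with $\Sigma^kf_k$ essential. Let $f\colon A\to X$ be the wedge of the $f_k$. Then $\Sigma^\infty f$ is null, whereas $\{A,f\}$ sends the identity to the nonzero class of $f$ in $\pi_0\{A,X\}$.
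\end{remark}

\section{Tate lifts and polynomial functors}\label{sec:poly}

In this section functors of one variable are reduced and take values in $\cD$. They need not be small. To describe how the layers are glued together, we multilinearize over products instead of coproducts.

\begin{definition}
For $F\colon\cC\to\cD$ and $k\geq1$, let
\[
Q_kF=\ell\bigl(F(X_1\times\dots\times X_k)\bigr)\in\Lin_k^\Sigma.
\]
\end{definition}

\begin{lemma}\label{lem:Q}
\begin{enumerate}
\item The functor $Q_k$ is left adjoint to $N\mapsto N^h$. In particular $Q_kF=0$ whenever $P_kF=0$.
\item For $M\in\Lin_k^\Sigma$, the norm $M_h\to M^h$ is adjoint to an equivalence $Q_k(M_h)\simeq M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The diagonal is $\Sigma_k$-equivariantly left adjoint to the product functor $p\colon\cC^k\to\cC$. Hence $\nat(\ell(Fp),N)\simeq\nat(Fp,N)\simeq\nat(F,N\Delta)$ equivariantly. Taking homotopy fixed points gives the adjunction. The rest of (i) holds because $N^h$ is $k$-excisive. By Lemma~\ref{lem:basic}(i) we have $\nat(M_h,N^t)=0$. So for all $N\in\Lin_k^\Sigma$ there are equivalences
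\[
\nat_{\Lin_k^\Sigma}(M,N)\simeq\nat(M_h,N_h)\simeq\nat(M_h,N^h),
\]
which proves (ii).
\end{proof}

Let $\delta_F\colon F\to(Q_nF)^h\to(Q_nF)^t$ be the composite of the unit and the canonical map.

\begin{definition}
Let $\cT_n$ be the stable $\infty$-category of triples $(G,q,\tau)$, where
\begin{enumerate}
\item $G\in\Exc_{n-1}(\cC,\cD)$,
\item $q\colon N\to Q_nG$ is a map in $\Lin_n^\Sigma$, and
\item $\tau\colon G\to N^t$ is a lift of $\delta_G$ along $q^t$, with a specified homotopy $q^t\tau\simeq\delta_G$.
\end{enumerate}
\end{definition}

Since $(Q_nF)^t$ is $(n-1)$-excisive, $\delta_F$ factors uniquely through a map $\tau_F$ on $P_{n-1}F$. The naturality of $\delta$ then yields a functor
\[
\Phi\colon\Exc_n(\cC,\cD)\to\cT_n,\qquad F\mapsto(P_{n-1}F,\ Q_nF\to Q_nP_{n-1}F,\ \tau_F).
\]

\begin{theorem}\label{thm:tate}
The functor $\Phi$ is an equivalence. Its inverse is
\[
\Psi(G,q,\tau)=G\times_VN^h,\qquad\text{where } V=(Q_nG)^h\times_{(Q_nG)^t}N^t.
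\]
The functor $\Psi(G,q,\tau)$ has $n$-th layer $(\fib q)_h$, and it is small if and only if $G$ and $N$ are small.
\end{theorem}

\begin{proof}
A map $(G',q',\tau')\to(G,q,\tau)$ consists of maps $G'\to G$ and $N'\to N$, a homotopy between the two resulting maps $N'\to Q_nG$, a homotopy between the two resulting maps $G'\to N^t$, and an identification of the induced homotopies of maps $G'\to(Q_nG)^t$. So the mapping spectrum is $\nat(G',G)\times_W\nat(N',N)$, where
\[
W=\nat(N',Q_nG)\times_{\nat(G',(Q_nG)^t)}\nat(G',N^t)
\]
and maps out of $N'$ are taken in $\Lin_n^\Sigma$. Let the source be $\Phi F$. Apply the universal property of $P_{n-1}$ to the three spectra of maps out of $G'$, and Lemma~\ref{lem:Q}(i) to the two spectra of maps out of $N'$. The mapping spectrum becomes $\nat(F,G\times_VN^h)$. Thus $\Psi$ is right adjoint to $\Phi$.

The fiber of $N^h\to V$ is the fiber of $(\fib q)^h\to(\fib q)^t$. This gives a fiber sequence
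\[
(\fib q)_h\longrightarrow\Psi(G,q,\tau)\longrightarrow G,
\]
whose outer terms must be $D_n$ and $P_{n-1}$ of the middle one. If the middle term vanishes, then $G=0$ and $\fib q=0$, hence $N=0$. So $\Psi$ is conservative.

It remains to see that the unit $F\to\Psi\Phi F$ is an equivalence. By exactness we may assume that $F$ is $(n-1)$-excisive or $n$-homogeneous. In the first case $q$ is an equivalence, and the fiber sequence proves the claim. In the second, write $F=M_h$. Then $G=0$ and $N\simeq M$ by Lemma~\ref{lem:Q}(ii), so $\Psi\Phi F\simeq M_h$. The unit is a map $M_h\to M_h$ whose composite with the norm is the norm. Since $\nat(M_h,M^t)=0$, it is homotopic to the identity. Finally, the constructions entering $\Phi$ and $\Psi$ preserve smallness.
\end{proof}

If $\cC$ is stable, then $Q_nG=\cro_nD_nG=0$, and we recover the Kuhn--McCarthy square. For the rest of this section let $\cC=\cS_*$. We will express $Q_nG$ through the $Q_kG$ with $k<n$.

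\begin{definition}
Let $\cF_n$ be the $\infty$-category of families $(X_s)_{s\in S}$ of pointed spaces with $1\leq|S|\leq n$. A morphism to $(Y_t)_{t\in T}$ is a surjection $\alpha\colon S\to T$ together with maps $X_{\alpha^{-1}(t)}\to Y_t$, where $X_B=\bigwedge_{s\in B}X_s$. Let $\Lin(\cF_n,\cD)$ consist of the functors $\cF_n\to\cD$ whose restriction to each $\cS_*^S$ is multilinear.
\end{definition}

Thus $\cF_n$ is the total category of the cocartesian fibration with fibers $\cS_*^S$ and transition functors $\sigma_\alpha(X)=(X_{\alpha^{-1}(t)})_{t\in T}$.

\begin{lemma}\label{lem:sigma}
For $K\colon\cS_*^T\to\cD$, the natural map $\ell(K\sigma_\alpha)\to(\ell K)\sigma_\alpha$ is an equivalence.
\end{lemma}

\begin{proof}
Choose one element in each fiber of $\alpha$, and linearize $K\sigma_\alpha$ in these variables first. Since smashing with a space preserves colimits, Theorem~\ref{thm:G}(i) identifies the result with $(\ell K)\sigma_\alpha$. This functor is already linear in the remaining variables.
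\end{proof}

Precomposition with $\sigma_\alpha$ preserves multilinear functors. Hence applying $\ell$ on each fiber defines a left adjoint to the inclusion $\Lin(\cF_n,\cD)\subset\Fun(\cF_n,\cD)$; this is an instance of the construction of relative adjoints in \cite[\S7.3.2]{HA}. The collapse maps from products to smash products make $p(X)=\prod_sX_s$ a functor $\cF_n\to\cS_*$. So the $Q_kF$ with $k\leq n$ assemble to an object
\[
QF=\ell(Fp)\in\Lin(\cF_n,\cD).
\]

Let $k\leq n$, and let $\Pi_k$ be the poset of partitions of $\{1,\dots,k\}$, whose least element $\hat0$ is the partition into singletons. The total fiber of a diagram $Z\colon\Pi_k\to\cD$ is $\tfib Z=\fib(Z_{\hat0}\to\lim_{\pi>\hat0}Z_\pi)$. We say that $Z$ is \emph{cofree on} $\beta\in\Pi_k$ if it is constant on $\{\pi\leq\beta\}$ and zero elsewhere. Such a diagram is right Kan extended from $\{\beta\}$, so its total fiber vanishes when $\beta\neq\hat0$. For $N\in\Lin(\cF_n,\cD)$, define $\Theta_kN\in\Lin^\Sigma_k$ by
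\[
\Theta_kN(X_1,\dots,X_k)=\tfib_{\pi\in\Pi_k}N\bigl((X_B)_{B\in\pi}\bigr).
\]
For finitary functors, the next result is a form of the Koszul duality of \cite{AC11}.

\begin{proposition}\label{prop:partition}
For every reduced $F\colon\cS_*\to\cD$ and $k\leq n$ there is a natural equivalence $\cro_kD_kF\simeq\Theta_kQF$. In particular, if $G$ is $(n-1)$-excisive, then
\[
Q_nG(X_1,\dots,X_n)\simeq\lim_{\pi>\hat0}Q_{|\pi|}G\bigl((X_B)_{B\in\pi}\bigr).
\]
\end{proposition}

\begin{proof}
Put $Y_\pi=\prod_{B\in\pi}X_B$. By Lemma~\ref{lem:sigma} we have $\Theta_kQF\simeq\tfib_\pi\ell(F(Y_\pi))$, where $\ell$ refers to the variables $X_1,\dots,X_k$. The spaces $Y'_\pi=\bigvee_{\{i\}\in\pi}X_i$ form a subdiagram of $Y$. For $\pi\neq\hat0$ the space $Y'_\pi$ omits a variable, so $\ell(F(Y'_\pi))=0$. The inclusion $Y'\to Y$ therefore induces an equivariant map
\[
\theta_F\colon\cro_kD_kF\simeq\ell\bigl(F(X_1\vee\dots\vee X_k)\bigr)\longrightarrow\Theta_kQF.
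\]
Both sides preserve colimits in $F$, and both vanish if $P_kF=0$, by Lemma~\ref{lem:Q}(i). Using the Taylor tower and Theorem~\ref{thm:G}(ii), we may thus assume that $F=M\Delta$ with $M$ multilinear in $d\leq k$ variables.

For $\emptyset\neq S\subset\{1,\dots,k\}$, let $E_S$ be the $\Pi_k$-diagram with value $X_S$ at those $\pi$ for which $S$ is a union of blocks, and with value $*$ elsewhere. Projection and collapse give maps of diagrams $Y\to E_S$. For a linear functor $L$ they induce an equivalence $L(Y)\simeq\bigoplus_SL(E_S)$. Indeed, for a product of two spaces this follows from the cofiber sequence $X\vee X'\to X\times X'\to X\wedge X'$, and for more factors by induction, as $L(X\wedge-)$ is again linear. Hence
\[
F(Y)\simeq\bigoplus_{S_1,\dots,S_d}M(E_{S_1},\dots,E_{S_d}).
\]
If $i$ lies in exactly $r$ of the sets $S_j$, the corresponding summand is $r$-homogeneous in $X_i$, and constant if $r=0$. So $\ell$ annihilates the summand unless the $S_j$ are pairwise disjoint and form a partition $\beta$. In that case the summand is already multilinear, and it is cofree on $\beta$. Only the summands with $\beta=\hat0$ contribute to the total fiber. These are exactly the multilinear summands of $F(X_1\vee\dots\vee X_k)\simeq\bigoplus M(X_{i_1},\dots,X_{i_d})$, and $\theta_F$ maps them identically.
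\end{proof}

\begin{corollary}\label{cor:arone}
For all pointed spaces $A$ and $X$, and all $k\geq1$,
\[
D_k\bigl(\Sigma^\infty\Map(A,-)\bigr)(X)\simeq\Bigl(\tfib_{\pi\in\Pi_k}\ \bigwedge_{B\in\pi}\{A,X^{\wedge B}\}\Bigr)_{h\Sigma_k}.
\]
The maps in the diagram are given by the smash product and the diagonal of $A$.
\end{corollary}

\begin{proof}
Let $F=\Sigma^\infty\Map(A,-)$. The maps
\[
F\Bigl(\prod_sX_s\Bigr)\longrightarrow\bigwedge_s\Sigma^\infty\Map(A,X_s)\longrightarrow\bigwedge_s\{A,X_s\}
\]
are natural on $\cF_k$, with the stated structure maps on the right. For multilinear $M$ we have $\nat(Fp,M)\simeq\nat(F,M\Delta)\simeq M(A,\dots,A)$. So by Lemma~\ref{lem:yoneda} the composite identifies its target with $QF$. Now apply Proposition~\ref{prop:partition}.
\end{proof}

If $A$ is finite, the term at $\pi$ is the spectrum of maps $A^{\wedge\pi}\to\Sigma^\infty X^{\wedge k}$. The total fiber is then the spectrum of maps out of $A^{\wedge k}$ modulo its fat diagonal, as in \cite{Ar}.

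\begin{theorem}\label{thm:closed}
The functor
\[
Q\colon\Exc_n(\cS_*,\cD)\longrightarrow\Lin(\cF_n,\cD)
\]
is an equivalence if and only if $E^{t\Sigma_k}=0$ for all $k\leq n$ and all objects $E$ of $\cD$ with $\Sigma_k$-action. An $n$-excisive functor $F$ is small if and only if $Q_1F,\dots,Q_nF$ are small.
\end{theorem}

\begin{proof}
Let $r_k\colon\Lin(\cF_n,\cD)\to\Lin_k^\Sigma$ be restriction to the families with $k$ members. Right Kan extension gives a right adjoint $c_k$ with
\[
(c_kM)\bigl((X_s)_{s\in S}\bigr)=\prod_\beta M\bigl((X_B)_{B\in\beta}\bigr),
\]
where $\beta$ runs through the partitions of $S$ into $k$ blocks. We have $r_jc_kM=0$ for $j<k$, and $r_kc_kM\simeq M$. For $j>k$ we have $\Theta_jc_kM=0$, because the relevant diagram is a product of diagrams cofree on partitions $\beta\neq\hat0$.

The equivalence $Q_k(M_h)\simeq M$ is adjoint to a map $Q(M_h)\to c_kM$. Let $K$ be its fiber. Lemma~\ref{lem:Q} gives $r_jK=0$ for $j\leq k$, and Proposition~\ref{prop:partition} gives $\Theta_jK=0$ for $j>k$. If $r_iK=0$ for all $i<j$, then $\Theta_jK\simeq r_jK$. By induction $K=0$, so $Q(M_h)\simeq c_kM$.

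For $F\in\Exc_n(\cS_*,\cD)$ it follows that
\[
\nat(F,M_h)\longrightarrow\nat(QF,Q(M_h))\simeq\nat(Q_kF,M)\simeq\nat(F,M^h)
\]
is composition with the norm. Every $n$-excisive functor is a finite extension of functors $M_h$. So $Q$ is fully faithful if and only if $M^t=0$ for all $M\in\Lin_k^\Sigma$ with $k\leq n$. This is equivalent to the stated condition, as one sees by taking $M=X_1\wedge\dots\wedge X_k\wedge E$ and evaluating $M^t$ at $S^0$.

If $Q$ is fully faithful, its image is closed under extensions and contains every $c_kM$. Suppose that $N\in\Lin(\cF_n,\cD)$ satisfies $r_jN=0$ for $j<k$. Then the fiber of $N\to c_kr_kN$ satisfies this for $j\leq k$. By descending induction on $k$, every $N$ lies in the image. The assertion about smallness follows from Proposition~\ref{prop:partition} and the Taylor tower.
\end{proof}

\begin{remark}
The condition holds if $n!$ is invertible in $\cD$, and for $T(m)$-local or $K(m)$-local spectra \cite{Kuhn}. It fails for $\cD=\Sp$ and $n\geq2$. In that case our classification is the inductive one of Theorem~\ref{thm:tate} and Proposition~\ref{prop:partition}. We do not classify space-valued polynomial functors beyond the homogeneous case.
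\end{remark}

\section{Sequential functors}\label{sec:seq}

We return to the ordinary derivative $\partial_nF=\rho_{S^0}F$, and to the counit
\[
\epsilon_X\colon(X^{\wedge n}\wedge\partial_nF)_{h\Sigma_n}\longrightarrow F(X).
\]

\begin{definition}
A functor is \emph{sequential} if it preserves colimits of sequences $X_0\to X_1\to\cdots$. Let $\mu$ be the least measurable cardinal, and put $\mu=\infty$ if there is none.
\end{definition}

We recall two facts from \cite[Chapter 10]{Jec}. Every countably complete ultrafilter on a set of cardinality less than $\mu$ is principal. If $\mu<\infty$, then $\mu$ is regular and uncountable, and it carries a nonprincipal $\mu$-complete ultrafilter. The next lemma adapts the argument of \L o\'s and Eda.

\begin{lemma}\label{lem:los}
A sequential linear functor $L\colon\cC\to\Sp$ preserves coproducts with fewer than $\mu$ summands.
\end{lemma}

\begin{proof}
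The functor $L$ preserves countable coproducts. Let $X=\bigvee_{i\in I}X_i$ with $|I|<\mu$. The map $\bigoplus_i\pi_jL(X_i)\to\pi_jL(X)$ is injective, as the projections $X\to X_i$ show. For $J\subset I$, let $e_J$ be the idempotent of $\pi_jL(X)$ induced by collapsing the summands outside $J$. Fix $x\in\pi_jL(X)$. If $J$ is the disjoint union of countably many sets $J_m$, then almost all $e_{J_m}x$ vanish, and $e_Jx=\sum_me_{J_m}x$.

Hence $\mathcal N=\{J\mid e_Jx=0\}$ is an ideal closed under countable unions, and there is no infinite family of disjoint sets outside $\mathcal N$. An infinite Boolean algebra contains an infinite sequence of disjoint nonzero elements, and such a sequence in $\mathcal P(I)/\mathcal N$ lifts to a sequence of disjoint sets. So $\mathcal P(I)/\mathcal N$ is finite.

If $x\neq0$, choose a partition $I=J_1\sqcup\dots\sqcup J_r$ representing the atoms. For each $s$, the sets $J$ with $J\cap J_s\notin\mathcal N$ form a countably complete ultrafilter on $I$. It is principal, say at $i_s\in J_s$. Then $J_s\setminus\{i_s\}\in\mathcal N$, and $x=\sum_se_{\{i_s\}}x$ comes from the direct sum.
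\end{proof}

\begin{theorem}\label{thm:range}
For a pointed space $X$ the following are equivalent.
\begin{enumerate}
\item The group $H_*(X;\ZZ)$ has cardinality less than $\mu$.
\item The map $\epsilon_X$ is an equivalence for every sequential $F\in\Homog_n(\cS_*,\Sp)$.
\item The map $\epsilon_X$ is an equivalence for every sequential $F\in\cH_n(\cS_*)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i), and let $K$ be the $n$-th cross effect of the fiber of $\epsilon$. It is linear and sequential in each variable, and $K(S^0,\dots,S^0)=0$. Apply Lemma~\ref{lem:los} and induction over skeleta in one variable after another. This shows that $K$ vanishes on all tuples of CW complexes with fewer than $\mu$ cells. The simply connected space $\Sigma^2X$ is equivalent to such a complex, by (i) and its homology decomposition. Hence
\[
K(X,\dots,X)\simeq\Sigma^{-2n}K(\Sigma^2X,\dots,\Sigma^2X)=0,
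\]
which proves (ii). Clearly (ii) implies (iii).

To deduce (i) from (iii) we may assume $\mu<\infty$. Choose a nonprincipal $\mu$-complete ultrafilter $U$ on $\mu$. For a spectrum $E$ put $E^U=\colim_{J\in U}\prod_JE$, and let $c(E)$ be the cofiber of the diagonal $E\to E^U$. The functor $c$ is small and exact, and $\pi_j(E^U)$ is the ultrapower $(\pi_jE)^U$.

This ultrapower commutes with sequential colimits of abelian groups. Indeed, by countable completeness a function $\mu\to\colim B_m$ lifts to a single $B_m$ on a set in $U$, and a function $\mu\to B_m$ which dies in the colimit on a set in $U$ dies at a single stage on a set in $U$. So $c$ is sequential. The diagonal $B\to B^U$ is bijective if $|B|<\mu$, by $\mu$-completeness. If $|B|\geq\mu$, it misses the class of an injection $\mu\to B$. Therefore $c(E)=0$ if and only if $|\pi_*E|<\mu$.

Put $F(Y)=c(H\ZZ\wedge Y^{\wedge n})$. This functor is small and sequential. It is $n$-homogeneous, being the diagonal of a multilinear functor. It vanishes on finite spaces, so $\partial_nF=0$, and (iii) gives $F(X)=0$.

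Being exact and sequential, $c$ commutes with reduction modulo $p$ and with rationalization. Thus $c(H\ZZ\wedge Y)=0$ if and only if $\dim\widetilde H_*(Y;\mathbb F)<\mu$ for every prime field $\mathbb F$. By the K\"unneth theorem, this condition holds for $Y=X^{\wedge n}$ exactly when it holds for $Y=X$. We conclude that $c(H\ZZ\wedge X)=0$, which is (i).
\end{proof}

\begin{theorem}\label{thm:measurable}
For each $n\geq1$ the following are equivalent.
\begin{enumerate}
\item There is no measurable cardinal.
\item Every sequential reduced $n$-excisive functor from a pointed presentable $\infty$-category to $\Sp$ or to $\cS_*$ is finitary.
\item The derivative $\partial_n$ is an equivalence from the sequential functors in $\cH_n(\cS_*)$ to spectra with $\Sigma_n$-action.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). If $F\in\Homog_k(\cC,\Sp)$ is sequential, then by Lemma~\ref{lem:los} the functor $\cro_kF$ preserves all coproducts in each variable, hence all colimits. So $F\simeq(\cro_kF)_h$ is finitary. Now let $F$ be any functor as in (ii). By Theorem~\ref{thm:G}(i), all $P_kF$ and $D_kF$ are sequential. In the space-valued case so are the deloopings $\mathbf D_kF$, by Lemma~\ref{lem:basic}(ii). Thus $P_kF$ is the fiber of a map from $P_{k-1}F$ to a finitary functor, namely $\Sigma D_kF$ or $\Omega^\infty\Sigma\mathbf D_kF$. By induction $F\simeq P_nF$ is finitary, which proves (ii).

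Statement (ii) implies (iii) by the finitary classification \cite[Theorem 9.7]{BCR}. If (i) fails, the proof of Theorem~\ref{thm:range} provides a sequential functor in $\cH_n(\cS_*)$ with zero derivative whose value at the discrete space $\mu_+$ is nonzero. So (iii) fails.
\end{proof}

\begin{remark}
Excision is essential in (ii): in every model of set theory there is a small sequential functor $\cS_*\to\cS_*$ which is not finitary. Let $\mathfrak c=2^{\aleph_0}$. For a group $\Gamma$, let $T(\Gamma)$ be the pointed set of those $g$ which lie in a subgroup $\Gamma'$ of cardinality at most $\mathfrak c^+$ such that every homomorphism from $\Gamma'$ to a group of cardinality at most $\mathfrak c$ kills $g$. This is a subfunctor of the underlying set, and it preserves $\mathfrak c^{++}$-filtered colimits.

To see that $T$ is sequential, let $\Gamma=\colim\Gamma_m$ and let $\Gamma'$ witness $g\in T(\Gamma)$. Write $\Gamma'$ as the colimit of subgroups $\Gamma'_m\subset\Gamma_m$ of cardinality at most $\mathfrak c^+$, and represent $g$ by compatible elements $g_m\in\Gamma'_m$ for large $m$. If no $g_m$ lies in $T(\Gamma_m)$, there are homomorphisms $\Gamma'_m\to K_m$ with $|K_m|\leq\mathfrak c$ which do not kill $g_m$. They induce a homomorphism $\Gamma'\to\prod K_m/\bigoplus K_m$ which does not kill $g$. Its target has cardinality at most $\mathfrak c$, a contradiction.

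The functor $X\mapsto T(\pi_1X)$ is therefore small and sequential. It is trivial on finite spaces, but not on the classifying space of a simple group of cardinality $\mathfrak c^+$.
\end{remark}

\end{document}
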